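\documentclass{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{thmtools, thm-restate, mathtools}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{proofclaim}{\par\noindent {\it Proof of claim}. }{\hfill$\lozenge$\par\addvspace{6pt plus 6pt}}

\let\le\leqslant
\let\ge\geqslant

\newcommand{\mn}{\operatorname{mn}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\NE}{\nearrow}
\newcommand{\NW}{\nwarrow}
\newcommand{\SE}{\searrow}
\newcommand{\SW}{\swarrow}

\title{Mixed Page Number of Ordered Graphs:\\through Thick and Thin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The mixed page number of an ordered graph is the least number of parts in an edge-partition where each part has no two crossing edges or no two nested edges. Haun, Merker, and Pupyrev showed that, for graphs of bounded degree, this parameter is large only in the presence of one of two ``thick'' patterns, and they left the case of arbitrary degree open. We settle it: every ordered graph with no $k$-thick pattern has mixed page number $O(k^3)$. For separated graphs we obtain $O(k^2)$, which is best possible. We also prove that the mixed page number satisfies a local-to-global property.
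\end{abstract}

\section{Introduction}

A linear layout of a graph places the vertices on a line and distributes the edges among pages. In the stack layouts studied by Bernhart and Kainen~\cite{BK}, two edges on the same page may not cross. In the queue layouts of Heath and Rosenberg~\cite{HR}, they may not be nested. Once the order of the vertices is fixed, each kind of layout has a single obstruction. The number of queues needed is the size of a largest rainbow, that is, a set of pairwise nested edges~\cite{HR}. The number of stacks needed is bounded in terms of the size of a largest twist, that is, a set of pairwise crossing edges. This was proved by Gy\'arf\'as~\cite{Gyarfas}, and the optimal order of magnitude was found by Davies~\cite{Davies}.

Heath and Rosenberg also considered mixed layouts, where both kinds of pages are allowed. Here the obstructions are less clear, as a twist fits in one queue and a rainbow fits in one stack. A special case is the problem of partitioning a permutation into monotone subsequences, for which the obstructions follow from the gridding theorem of Huczynska and Vatter~\cite{HV}. Recently, Haun, Merker, and Pupyrev~\cite{HMP} proposed two obstructions for ordered graphs, the twist of rainbows and the rainbow of twists, and proved that there are no others when the maximum degree is bounded. In this paper we remove the assumption on the degree, with polynomial bounds.

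Our approach has parallels with the work of Aboulker, Charbit, Coulomb, Nurse, and Picasarri-Arrieta~\cite{champions} on the acyclic dichromatic number of tournaments. They reduce their problem to bipartite pieces by covering the set of arcs. In each piece, excluding a matching-like pattern in both directions yields two partitions of bounded size with simple interactions, by a theorem of Atminas~\cite{Atminas}. In our setting, the two thick patterns play the role of the two directions.

\subsection{Definitions and notations}

All graphs are finite and simple. An \emph{ordered graph} is a graph whose vertices are integers. An \emph{interval} is a set of consecutive vertices, and for intervals $I$ and $J$ we write $I<J$ if every vertex of $I$ is smaller than every vertex of $J$. The ends of an edge $e$ are denoted by $x(e)<y(e)$. Two edges $e,f$ with $x(e)<x(f)$ \emph{cross} if $x(f)<y(e)<y(f)$, and they are \emph{nested} if $y(f)<y(e)$. In particular, two edges with a common end neither cross nor are nested.

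A \emph{$k$-twist} is a set of $k$ pairwise crossing edges, and a \emph{$k$-rainbow} is a set of $k$ pairwise nested edges. A \emph{stack} is a set of edges with no $2$-twist, and a \emph{queue} is a set of edges with no $2$-rainbow. An ordered graph, or a set of edges, is \emph{separated} if $x(e)<y(f)$ for all of its edges $e$ and $f$. In other words, it is bipartite and one side precedes the other.

Nesting defines a partial order on the edges, and so does crossing when the graph is separated. Mirsky's theorem thus gives the first two items below. The third one is Davies' bound on the chromatic number of circle graphs. It applies because common ends of edges can be pulled apart without changing which pairs cross.

\begin{theorem}[Heath and Rosenberg~\cite{HR}, Davies~\cite{Davies}]\label{thm:pure}
There is a function $c\colon\mathbb N\to\mathbb N$ with $t\le c(t)=O(t\log t)$ such that the following holds for every ordered graph $G$ and every integer $t\ge1$.
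\begin{itemize}[itemsep=0pt,topsep=2pt]
\item If $G$ has no $(t+1)$-rainbow, then $E(G)$ can be partitioned into $t$ queues.
\item If $G$ is separated and has no $(t+1)$-twist, then $E(G)$ can be partitioned into $t$ stacks.
\item If $G$ has no $(t+1)$-twist, then $E(G)$ can be partitioned into $c(t)$ stacks.
\end{itemize}
\end{theorem}

\subsection{Mixed layouts and main result}

The \emph{mixed page number} $\mn(G)$ of an ordered graph $G$ is the least number of parts in a partition of $E(G)$ into stacks and queues. A \emph{$w$-layout} is a partition into $w$ stacks and $w$ queues, some of which may be empty.

A \emph{$k$-thick $p$-twist} is a union of $p$ disjoint $k$-rainbows such that any two edges from distinct rainbows cross. A \emph{$k$-thick $q$-rainbow} is a union of $q$ disjoint $k$-twists such that any two edges from distinct twists are nested. A \emph{$k$-thick pattern} is a $k$-thick $k$-twist or a $k$-thick $k$-rainbow. Such a pattern is a separated matching with $k^2$ edges, and a stack or a queue contains at most $k$ of them. Hence every ordered graph containing a $k$-thick pattern has mixed page number at least $k$.

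\begin{theorem}[Haun, Merker, and Pupyrev~\cite{HMP}]\label{thm:hmp}
For all integers $k$ and $\Delta$, the ordered graphs with maximum degree at most $\Delta$ and no $k$-thick pattern have bounded mixed page number.
\end{theorem}

The following question was left open in~\cite{HMP}, and we are not aware of any later progress on it.

\begin{problem}\label{prob}
Can the mixed page number of an ordered graph with no $k$-thick pattern be bounded by a function of $k$ alone?
\end{problem}

We show that the answer is positive.

\begin{restatable}{theorem}{main}\label{thm:main}
Every ordered graph with no $k$-thick pattern has mixed page number at most $48k^3+O(k^2\log k)$.
\end{restatable}

Thus a class of ordered graphs has bounded mixed page number if and only if it excludes the $k$-thick patterns for some $k$. We deduce Theorem~\ref{thm:main} from the separated case, where we determine the right order of magnitude.

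\begin{restatable}{theorem}{separated}\label{thm:separated}
Let $k\ge2$ be an integer. Every separated ordered graph with no $k$-thick pattern has an $8k(k+1)$-layout. Moreover, some separated ordered graph with no $k$-thick pattern has mixed page number at least $k^2/2$.
\end{restatable}

The reduction to the separated case also shows that the mixed page number is controlled by the sets of edges passing over a single point of the line.

\begin{restatable}{theorem}{localtoglobal}\label{thm:localtoglobal}
If every separated subgraph of an ordered graph $G$ has mixed page number at most $m$, where $m\ge2$, then $\mn(G)=O(m^2\log m)$.
\end{restatable}

\begin{remark}
We do not know whether the bound in Theorem~\ref{thm:main} is optimal. By Theorem~\ref{thm:separated}, the best exponent lies between $2$ and $3$.
\end{remark}

\section{Proofs}

We prove Theorems~\ref{thm:main}, \ref{thm:separated} and~\ref{thm:localtoglobal} in this order. The proof of the first one assumes the second one, whose proof is independent.

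\subsection{Proof of Theorem~\ref{thm:main}}
\main*

The next lemma is our reduction to bipartite pieces. It uses two devices from the appendix of~\cite{champions}. The line is cut into layers so that distant layers can share their colours, and a piece is shown to be simple because otherwise it would extend a pattern that is already maximal. Layerings of this kind go back to Gy\'arf\'as~\cite{Gyarfas}, and partitions into intervals are also used in~\cite{HMP}.

\begin{lemma}\label{lem:layers}
Let $k,w\ge1$ be integers and let $G$ be an ordered graph with no $k$-thick $k$-rainbow. If every separated subgraph of $G$ has a $w$-layout, then $G$ has a $k\big(3w+c(4k)\big)$-layout.
\end{lemma}

\begin{proof}
A pair of intervals $I<J$ is \emph{rich} if the edges between $I$ and $J$ contain both a $k$-twist and a $k$-rainbow. The \emph{depth} of an interval $X$ is the largest $d\ge0$ for which $X$ contains rich pairs $(I_1,J_1),\dots,(I_d,J_d)$ with
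\[
I_1<\dots<I_d<J_d<\dots<J_1 .
\]
Taking a $k$-twist in each of these pairs gives a $k$-thick $d$-rainbow, so $V(G)$ has depth at most $k-1$. It is therefore enough to prove, by induction on $d\ge 0$, that $G[X]$ has a $(d+1)\big(3w+c(4k)\big)$-layout whenever $X$ is an interval of depth at most $d$.

We partition $X$ into intervals $X_1<\dots<X_s$. If $d=0$, these are single vertices. If $d\ge1$, we choose them from left to right, each as long as possible subject to having depth at most $d-1$. In both cases,
\begin{equation}\label{eq:depth}
X_t\cup X_{t+1}\text{ has depth at least $d$ for every $1\le t<s$.}
\end{equation}
An edge $e$ with $x(e)\in X_i$ and $y(e)\in X_j$ is \emph{inner} if $j=i$, \emph{short} if $j-i\in\{1,2\}$, and \emph{long} if $j-i\ge3$.

Edges lying in disjoint intervals neither cross nor are nested, so the graphs $G[X_i]$ can all use the same pages. By induction, the inner edges have a $d\big(3w+c(4k)\big)$-layout. (There are no inner edges if $d=0$.)

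\begin{claim}\label{claim:short}
The short edges have a $3w$-layout.
\end{claim}
\begin{proofclaim}
Let $F_i$ be the set of short edges $e$ with $x(e)\in X_i$. It is separated, so it has a $w$-layout. Its edges lie in $X_i\cup X_{i+1}\cup X_{i+2}$, so all the sets $F_i$ with the same value of $i$ modulo $3$ can use the same pages.
\end{proofclaim}

\begin{claim}\label{claim:long}
The long edges have a $c(4k)$-layout.
\end{claim}
\begin{proofclaim}
For $2\le t\le s-2$, let $L_t$ be the set of edges between $X_1\cup\dots\cup X_{t-1}$ and $X_{t+2}\cup\dots\cup X_s$. A long edge from $X_i$ to $X_j$ belongs to $L_t$ exactly when $i+1\le t\le j-2$, and there is at least one such $t$. If $L_t$ contained both a $k$-twist and a $k$-rainbow, then $X$ would have depth at least $d+1$ by~\eqref{eq:depth}. Hence each $L_t$ has no $k$-twist or no $k$-rainbow.

Let $Q$ be the union of the sets $L_t$ with no $k$-rainbow, and let $S$ be the set of the remaining long edges. If the innermost edge of a rainbow belongs to $L_t$, then so does the whole rainbow. Thus $Q$ has no $k$-rainbow.

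Now consider a twist in $S$. Let $v$ be the largest left end of its edges, and let $h$ be such that $v\in X_h$. An edge of the twist going from $X_i$ to $X_j$ satisfies $i\le h\le j$. The nonempty range $i+1\le t\le j-2$ thus contains some $t$ with $h-2\le t\le h+1$. For this $t$, the set $L_t$ contains an edge of $S$, so it contains a $k$-rainbow and hence no $k$-twist. The twist is therefore covered by at most four sets with no $k$-twist, and it has fewer than $4k$ edges. The claim follows from Theorem~\ref{thm:pure} applied to $Q$ and to $S$.
\end{proofclaim}

Using distinct pages for inner, short and long edges completes the induction.
\end{proof}

Let $G$ be an ordered graph with no $k$-thick pattern, where $k\ge2$. By Theorem~\ref{thm:separated}, we can apply Lemma~\ref{lem:layers} with $w=8k(k+1)$. This gives
\[
\mn(G)\le 2k\big(24k(k+1)+c(4k)\big)=48k^3+O(k^2\log k),
\]
and proves Theorem~\ref{thm:main}.

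\subsection{Proof of Theorem~\ref{thm:separated}}
\separated*

We identify an edge $e$ of a separated graph with the point $(x(e),y(e))$ of the plane. A twist is then a strictly increasing sequence of points, and a rainbow is a strictly decreasing one. We always list such sequences from left to right.

We start with the lower bound. Let $n=k^2-1$ and consider $K_{n,n}$ on the vertex set $\{1,\dots,2n\}$, with one side before the other. It has no matching with $k^2$ edges, and so no $k$-thick pattern. The edges of a stack have distinct values of $y-x$, and those of a queue have distinct values of $x+y$. Each page thus contains at most $2n-1$ edges. The mixed page number is therefore greater than $n/2$, and being an integer it is at least $k^2/2$.

The upper bound needs two lemmas. The first one plays the role of the two partitions in Atminas' theorem. For points $u$ and $v$, we consider the open rectangles
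\begin{align*}
B^{+}(u,v)&=\{p : x(u)<x(p)<x(v) \text{ and } y(u)<y(p)<y(v)\},\\
B^{-}(u,v)&=\{p : x(u)<x(p)<x(v) \text{ and } y(v)<y(p)<y(u)\},
\end{align*}
which may be empty.

\begin{lemma}\label{lem:bands}
Let $G$ be a separated ordered graph with no $k$-thick pattern. There are maps $\sigma,\rho\colon E(G)\to\{0,\dots,k-1\}$ such that:
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item $\sigma$ is non-decreasing along every twist, and $B^+(u,v)$ contains no $k$-rainbow if $\sigma(u)=\sigma(v)$;
\item $\rho$ is non-decreasing along every rainbow, and $B^-(u,v)$ contains no $k$-twist if $\rho(u)=\rho(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma(u)$ be the largest $p\ge0$ such that some $k$-thick $p$-twist lies strictly to the left of $u$ and strictly below $u$. Then $\sigma(u)\le k-1$, and $\sigma$ is non-decreasing along twists. A $k$-rainbow in $B^+(u,v)$ can be added to the thick twist that defines $\sigma(u)$, which gives $\sigma(v)>\sigma(u)$. Symmetrically, let $\rho(u)$ be the largest $q\ge0$ such that some $k$-thick $q$-rainbow lies strictly to the left of $u$ and strictly above $u$.
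\end{proof}

The second lemma turns the absence of a layout into a regular structure. Rounding a linear programme in this way is known for monotone partitions of permutations, see Di Stefano, Krause, L\"ubbecke, and Zimmermann~\cite{DKLZ}.

\begin{lemma}\label{lem:dual}
Let $m\ge1$ be an integer and let $G$ be a separated ordered graph with no $2m$-layout. There is a finite multiset $\Omega$ of edges of $G$, with a partition $\cT$ into twists and a partition $\cR$ into rainbows, such that
\[
|\Omega|>m\big(|\cT|+|\cR|\big).
\]
\end{lemma}

\begin{proof}
Suppose that some $z\colon E(G)\to[0,1]$ satisfies
\[
\sum_{e\in T}z(e)\le m \text{ for every twist $T$}
\qquad\text{and}\qquad
\sum_{e\in R}\big(1-z(e)\big)\le m \text{ for every rainbow $R$.}
\]
Then the edges with $z(e)\ge1/2$ contain no $(2m+1)$-twist, and the other edges contain no $(2m+1)$-rainbow. By Theorem~\ref{thm:pure}, $G$ has a $2m$-layout, a contradiction.

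By Farkas' lemma, there are thus non-negative rational numbers $a_T$ and $b_R$ such that every $z\colon E(G)\to[0,1]$ satisfies
\[
\sum_{e\in E(G)}\Big(a(e)z(e)+b(e)\big(1-z(e)\big)\Big)>m\Big(\sum_T a_T+\sum_R b_R\Big),
\]
where $a(e)=\sum_{T\ni e}a_T$ and $b(e)=\sum_{R\ni e}b_R$. After scaling, we may assume that all these numbers are integers. Let $\Omega$ contain $\min\{a(e),b(e)\}$ copies of each edge $e$. For a suitable $z$ with values in $\{0,1\}$, the left-hand side above is $|\Omega|$. To obtain $\cT$, take $a_T$ copies of each twist $T$, delete the surplus copies of each edge, and discard the twists that become empty. Define $\cR$ in the same way from the numbers $b_R$.
\end{proof}

The upper bound in Theorem~\ref{thm:separated} is the following lemma, with $m=4k(k+1)$. We label the elements of $\Omega$ with the $k^2$ values of $(\sigma,\rho)$ and count pairs with equal labels. There must be many such pairs, but a twist and a rainbow can only account for those near the place where they meet.

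\begin{lemma}\label{lem:key}
Let $m=4k(k+1)$. Every separated ordered graph with no $k$-thick pattern has a $2m$-layout.
\end{lemma}

\begin{proof}
Suppose not. Let $\sigma,\rho$ be given by Lemma~\ref{lem:bands}, let $\Omega,\cT,\cR$ be given by Lemma~\ref{lem:dual}, and let $N=|\Omega|$. Each element $e\in\Omega$ belongs to one twist of $\cT$ and to one rainbow of $\cR$. When they exist, we denote by $e^{\NE}_j$ and $e^{\SW}_j$ the elements $j$ places after and $j$ places before $e$ in its twist. Likewise, $e^{\SE}_j$ and $e^{\NW}_j$ are the elements $j$ places after and $j$ places before $e$ in its rainbow. Each arrow shows the direction in which the element lies from $e$. We omit the index when $j=k+1$.

We say that $e$ is \emph{good} if $e^{\NE},e^{\SW},e^{\SE},e^{\NW}$ exist and satisfy $\sigma(e^{\SW})=\sigma(e^{\NE})$ and $\rho(e^{\NW})=\rho(e^{\SE})$. A twist splits into at most $k$ runs on which $\sigma$ is constant, and a rainbow splits into at most $k$ runs on which $\rho$ is constant. An element that is not good is among the first $k+1$ or the last $k+1$ elements of one of these runs. The number of such elements is at most
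\[
2k(k+1)\big(|\cT|+|\cR|\big)<2k(k+1)\frac Nm=\frac N2 .
\]
So more than $N/2$ elements are good.

The \emph{label} of $e$ is the pair $(\sigma(e),\rho(e))$. If $e$ is good, then $\sigma(e^{\SW})=\sigma(e)=\sigma(e^{\NE})$ and $\rho(e^{\NW})=\rho(e)=\rho(e^{\SE})$. By Lemma~\ref{lem:bands}, any two good elements $e,f$ with the same label, possibly equal, satisfy the following:
\begin{equation}\label{eq:empty}
B^+(e^{\SW},f^{\NE})\text{ contains no $k$-rainbow, and }B^-(e^{\NW},f^{\SE})\text{ contains no $k$-twist.}
\end{equation}
From now on we regard $\Omega$ as a configuration of points with fixed labels and a fixed set of good elements, and we only use~\eqref{eq:empty}. This property is preserved by the reflection exchanging $x$ and $y$. It is also preserved by a quarter-turn of the plane, which exchanges twists and rainbows. In both cases the arrows move with the plane.

For an ordered pair $(e,f)$ of good elements, consider the four conditions
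\begin{align*}
\text{(top)}\quad & y(f^{\NW})\le y(e^{\NE}_k), &
\text{(left)}\quad & x(f^{\SW})\ge x(e^{\NW}_k),\\
\text{(bottom)}\quad & y(f^{\SE})\ge y(e^{\SW}_k), &
\text{(right)}\quad & x(f^{\NE})\le x(e^{\SE}_k).
\end{align*}
A counterclockwise quarter-turn permutes them cyclically, in the order top, left, bottom, right. A good element $e$ is \emph{upright} if $(e,e)$ satisfies all four conditions. Informally, near an upright element the twist is tall and thin while the rainbow is wide and flat. Being upright is preserved by quarter-turns.

\begin{claim}\label{claim:dichotomy}
Every good element is upright, or becomes upright when $x$ and $y$ are exchanged.
\end{claim}
\begin{proofclaim}
Let $e$ be good. All conditions in this proof refer to the pair $(e,e)$. Suppose that (top) holds. The rainbow $e^{\NW}_k,\dots,e^{\NW}_1$ then lies above $e^{\SW}$, below $e^{\NE}$, and to the left of $e^{\NE}$, all strictly. By~\eqref{eq:empty} it is not contained in $B^+(e^{\SW},e^{\NE})$, so $x(e^{\NW}_k)\le x(e^{\SW})$. Hence (top) implies (left). Applying quarter-turns, we see that the four conditions are equivalent.

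If $e$ is not upright, then (right) fails. The rainbow $e^{\SE}_1,\dots,e^{\SE}_k$ then lies to the right of $e^{\SW}$, to the left of $e^{\NE}$, and below $e^{\NE}$, all strictly. By~\eqref{eq:empty} we have $y(e^{\SE}_k)\le y(e^{\SW})$. When $x$ and $y$ are exchanged, this inequality becomes (left), and so $e$ becomes upright.
\end{proofclaim}

Up to exchanging $x$ and $y$, we may thus assume that the set $U$ of upright elements has size greater than $N/4$.

\begin{claim}\label{claim:pairs}
If $e,f\in U$ have the same label, then $(e,f)$ satisfies all four conditions.
\end{claim}
\begin{proofclaim}
By applying quarter-turns, it suffices to prove (top). We first show that $x(f^{\NW})\le x(e)$. Suppose that $x(f^{\NW})>x(e)$.

If $y(f)>y(e^{\SW})$, then every point $p$ of the rainbow $f^{\NW}_k,\dots,f^{\NW}_1$ satisfies
\[
x(e^{\SW})<x(f^{\NW})<x(p)<x(f^{\NE})
\qquad\text{and}\qquad
y(e^{\SW})<y(p)<y(f^{\NW})<y(f^{\NE}),
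\]
where the last inequality follows from (top) for $(f,f)$. This rainbow lies in $B^+(e^{\SW},f^{\NE})$, which contradicts~\eqref{eq:empty}.

If $y(f)\le y(e^{\SW})$, then every point $p$ of the twist $e^{\SW}_k,\dots,e^{\SW}_1$ satisfies
\[
x(e^{\NW})<x(e^{\SW})<x(p)<x(e)<x(f^{\SE})
\qquad\text{and}\qquad
y(f^{\SE})<y(e^{\SW})<y(p)<y(e^{\NW}),
\]
where the first inequality follows from (left) for $(e,e)$. This twist lies in $B^-(e^{\NW},f^{\SE})$, which again contradicts~\eqref{eq:empty}.

Hence $x(f^{\NW})\le x(e)$. By (right) for $(e,e)$, every point $p$ of the twist $e^{\NE}_1,\dots,e^{\NE}_k$ satisfies
\[
x(f^{\NW})<x(p)<x(e^{\NE})<x(e^{\SE})
\qquad\text{and}\qquad
y(e^{\SE})<y(p)\le y(e^{\NE}_k).
\]
By~\eqref{eq:empty} this twist is not contained in $B^-(f^{\NW},e^{\SE})$, so $y(f^{\NW})\le y(e^{\NE}_k)$.
\end{proofclaim}

\begin{claim}\label{claim:count}
For all $T\in\cT$ and $R\in\cR$, at most $4k^2$ pairs $(e,f)\in(T\cap U)\times(R\cap U)$ are such that $e$ and $f$ have the same label.
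\end{claim}
\begin{proofclaim}
Let $(e,f)$ and $(g,h)$ be two such pairs. By Claim~\ref{claim:pairs}, the four conditions hold for each of $(e,f)$, $(f,e)$, $(g,h)$ and $(h,g)$.

Suppose that $g$ comes at least $2k$ places after $e$ in $T$. By (top) for $(e,f)$ and (bottom) for $(g,h)$,
\[
y(f^{\NW})\le y(e^{\NE}_k)\le y(g^{\SW}_k)\le y(h^{\SE}),
\]
so $f$ comes at least $2k+2$ places after $h$ in $R$.

Suppose now that $f$ comes at least $2k$ places after $h$ in $R$. By (right) for $(h,g)$ and (left) for $(f,e)$,
\[
x(g^{\NE})\le x(h^{\SE}_k)\le x(f^{\NW}_k)\le x(e^{\SW}),
\]
so $e$ comes at least $2k+2$ places after $g$ in $T$.

These two implications also hold when the two pairs are exchanged. Starting from either hypothesis, and applying one implication after the other, we reach a contradiction. Therefore $e$ and $g$ are fewer than $2k$ places apart, and so are $f$ and $h$. This leaves at most $2k$ possibilities for each coordinate of a pair.
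\end{proofclaim}

Let $P$ be the number of ordered pairs of elements of $U$ with the same label. There are at most $k^2$ labels, so the Cauchy--Schwarz inequality gives
\[
P\ge\frac{|U|^2}{k^2}>\frac{N^2}{16k^2}.
\]
On the other hand, by Claim~\ref{claim:count} and Lemma~\ref{lem:dual},
\[
P\le4k^2\,|\cT|\,|\cR|\le k^2\big(|\cT|+|\cR|\big)^2<\frac{k^2N^2}{m^2}=\frac{N^2}{16(k+1)^2}.
\]
This contradiction proves the lemma, and Theorem~\ref{thm:separated} with it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:localtoglobal}}
\localtoglobal*

Every separated subgraph of $G$ has an $m$-layout. An $(m+1)$-thick $(m+1)$-rainbow is separated and has mixed page number at least $m+1$, so $G$ does not contain one. Lemma~\ref{lem:layers} with $k=m+1$ and $w=m$ now yields
\[
\mn(G)\le2(m+1)\big(3m+c(4m+4)\big)=O(m^2\log m).
\]

\begin{thebibliography}{9}

\bibitem{champions}
P.~Aboulker, P.~Charbit, S.~Coulomb, K.~Nurse, and L.~Picasarri-Arrieta.
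Acyclic dichromatic number of tournaments: these are the champions.
arXiv:2607.14694, 2026.

\bibitem{Atminas}
A.~Atminas.
Classes of graphs without star forests and related graphs.
\emph{Discrete Mathematics}, 345:113089, 2022.

\bibitem{BK}
F.~Bernhart and P.~C. Kainen.
The book thickness of a graph.
\emph{Journal of Combinatorial Theory, Series B}, 27:320--331, 1979.

\bibitem{Davies}
J.~Davies.
Improved bounds for colouring circle graphs.
\emph{Proceedings of the American Mathematical Society}, 150:5121--5135, 2022.

\bibitem{DKLZ}
G.~Di~Stefano, S.~Krause, M.~E. L\"ubbecke, and U.~T. Zimmermann.
On minimum $k$-modal partitions of permutations.
\emph{Journal of Discrete Algorithms}, 6:381--392, 2008.

\bibitem{Gyarfas}
A.~Gy\'arf\'as.
On the chromatic number of multiple interval graphs and overlap graphs.
\emph{Discrete Mathematics}, 55:161--166, 1985.

\bibitem{HMP}
D.~Haun, L.~Merker, and S.~Pupyrev.
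Forbidden patterns in mixed linear layouts.
In \emph{42nd International Symposium on Theoretical Aspects of Computer Science (STACS 2025)}, 2025.

\bibitem{HR}
L.~S. Heath and A.~L. Rosenberg.
Laying out graphs using queues.
\emph{SIAM Journal on Computing}, 21:927--958, 1992.

\bibitem{HV}
S.~Huczynska and V.~Vatter.
Grid classes and the Fibonacci dichotomy for restricted permutations.
\emph{Electronic Journal of Combinatorics}, 13:R54, 2006.

\end{thebibliography}

\end{document}
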